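\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Mass-critical NLKG beyond the ground state]{The mass-critical nonlinear Klein-Gordon equation beyond the ground state energy and below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend both halves of the scattering theorem of X. Cheng, Z. Guo, and S. Masaki for the mass-critical nonlinear Klein-Gordon equation in dimensions $d\ge3$. In the focusing case we classify all solutions at the ground state energy, and prove a trichotomy between blow-up, scattering and trapping slightly above it. Up to an explicit higher energy, every global solution either scatters or concentrates on a single non-radiative profile. No symmetry is assumed, and the energy may be replaced by the Lorentz invariant rest mass. In the defocusing case we prove scattering for large data of infinite energy whose rough part is radial.
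\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behaviour of real-valued solutions of the mass-critical nonlinear Klein-Gordon equation (NLKG)
\begin{equation}\label{kg}
\begin{cases}
\partial_t^2u-\Delta u+u+\mu|u|^{\frac4d}u=0,\qquad (t,x)\in\R\times\R^d,\\
\vec u(0)=(u_0,u_1),
\end{cases}
\end{equation}
where $d\ge3$, $\vec u=(u,u_t)$, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing). Put $q=2+\frac4d$, $\HH^s=H^s\times H^{s-1}$ and $\HH=\HH^1$. Solutions in $\HH$ conserve
\[
E(u)=\tfrac12\|\vec u\|_{\HH}^2+\tfrac\mu q\|u\|_q^q,\qquad P(u)=-\int u_t\nabla u\,dx.
\]
Let $V(t)$ be the free Klein-Gordon group. A solution \emph{scatters} forward in $\HH^s$ if $V(-t)\vec u(t)$ converges in $\HH^s$ as $t\to\infty$. The focusing equation has a static solution $Q$, the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+4/d}$. Its energy is $E_Q=\frac12\|Q\|_2^2$.

X. Cheng, Z. Guo, and S. Masaki \cite{CGM} proved that all defocusing solutions in $\HH$ scatter, and that focusing solutions with $E<E_Q$ either scatter or blow up. Their work followed that of R. Killip, B. Stovall, and M. Visan \cite{KSV} for $d=2$ and of M. Ikeda, T. Inui, and M. Okamoto \cite{IIO} for $d=1$.

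More is known for mass-supercritical powers. The dichotomy below $E_Q$ is due to \cite{PS,IMN}. K. Nakanishi and W. Schlag \cite{NS1,NS2} described the dynamics at and slightly above $E_Q$ for the cubic equation in $\R^3$. They noted that their nine-set theorem extends to powers strictly between $1+\frac4d$ and $1+\frac4{d-2}$. See \cite{GK} for recent effective bounds and \cite{GN} for the Zakharov system. Below the energy space, scattering was proved for $d=3$ and defocusing powers in $(3,5)$ by T. Roy \cite{R} for radial data, and by S. Kwon and T. Roy \cite{KR} for general data, with a regularity that depends on their size. These results exclude the mass-critical power, and we know of no counterpart for \eqref{kg}.

Our aim is to remove the restrictions $E<E_Q$ and $E<\infty$ from \cite{CGM}. Set
\[
\QQ=\{(\pm Q(\cdot-y),0):y\in\R^d\},\qquad E_*=(2C_d)^{-\frac d2}E_Q,\qquad C_d=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^q\,d\theta.
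\]
Jensen's inequality and $q>2$ give $2^{-q/2}<C_d<\frac12$, so that
\begin{equation}\label{Estar}
E_Q<E_*<2E_Q.
\end{equation}
For instance, $E_*=\frac{9\pi^2}{64}E_Q$ when $d=4$. We call a solution $U$ \emph{non-radiative} if it is defined and bounded in $\HH$ on all of $\R$, and $V(-t)\vec U(t)\wto0$ as $t\to\pm\infty$. The main results are the following two theorems.

\begin{theorem}\label{main}
Let $d\ge3$ and $\mu=-1$. There are $\e_0,C>0$ such that the following holds for solutions $u$ of \eqref{kg} with data in $\HH$.

(i) If $E(u)<E_*$, then forward in time exactly one of the following occurs:
\begin{itemize}
\item[(B)] $u$ blows up in finite time;
\item[(S)] $u$ scatters in $\HH$;
\item[(T)] $u$ is global and bounded in $\HH$, and every sequence $t_n\to\infty$ has a subsequence for which there are $x_n\in\R^d$ and a non-radiative solution $U$, with $E_Q\le E(U)\le E(u)$, such that for all $t\in\R$
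\[
\vec u(t_n+t,\cdot+x_n)\wto\vec U(t)\ \text{ in }\HH,\qquad u(t_n+t,\cdot+x_n)\to U(t)\ \text{ in }L^q.
\]
\end{itemize}

(ii) If $E(u)<E_Q+\e_0$, then in case (T) the solution is trapped by the ground state:
\[
\limsup_{t\to\infty}\dist_\HH(\vec u(t),\QQ)\le C\sqrt{E(u)-E_Q}.
\]
All nine combinations of (B), (S), (T) in the two time directions occur in this energy range.

(iii) There are radial solutions $W^\pm$ of energy $E_Q$ that converge exponentially to $(Q,0)$ in $\HH$ as $t\to\infty$. Backward in time, $W^+$ blows up and $W^-$ scatters. Suppose that $E(u)=E_Q$, and that $u$ is none of $Q,W^+,W^-$ up to sign, space-time translation and time reversal. Then $u$ scatters in both directions if $\|u_0\|_q^q\le\|u_0\|_{H^1}^2$, and blows up in both directions otherwise.

(iv) Let $u$ be forward global and non-scattering, with any energy. Then $E(u)\ge(E_Q^2+|P(u)|^2)^{1/2}$. Moreover, a Lorentz boost of $u$ is a forward global non-scattering solution of energy $(E(u)^2-|P(u)|^2)^{1/2}$, to which (i)--(iii) apply when this number lies in the stated range.
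\end{theorem}

\begin{theorem}\label{rough}
Let $d\ge3$, $\mu=1$, and $s_d<s<1$, where $s_3=\frac34$ and $s_d=\frac d{d+2}$ for $d\ge4$. Suppose that $(u_0,u_1)=\varphi+\psi$, where $\varphi\in\HH$ is arbitrary and $\psi\in\HH^s$ is radial. Then the solution of \eqref{kg} is global, belongs to $L^q(\R\times\R^d)$, and scatters in $\HH^s$ in both time directions.
\end{theorem}

Neither $\varphi$ nor $\psi$ is assumed to be small. We do not claim that $E_*$ or $s_d$ is optimal, and we do not classify the non-radiative solutions of energy greater than $E_Q$.

The first difficulty in Theorem \ref{main} is that the variational estimate behind the one-pass theorem of \cite{NS1,NS2} is false for \eqref{kg}. Indeed, all the states $(\lambda^{d/2}Q(\lambda x),0)$, $\lambda>0$, have energy $E_Q$, and the virial functional vanishes on each of them. We therefore work with weak limits of the solution instead of a one-pass theorem. These limits are non-radiative. Below $E_*$, the large scale profiles scatter by \cite{CGM} and Dodson's theorem \cite{D}, so some weak limit is non-zero. By \eqref{Estar} there is room for only one. The study of a non-scattering solution through its limits modulo radiation goes back to works such as \cite{T,DKM}.

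The second step is a rigidity theorem at energy exactly $E_Q$. The virial functional cannot vanish on a whole time interval unless the solution is static, and near $\QQ$ we compensate for its degeneracy with the Nehari functional. The cut-off along light cones is adapted from \cite{NS2}. The solutions $W^\pm$ are analogues of those of T. Duyckaerts and F. Merle \cite{DM}.

Finally, for Theorem \ref{rough} we subtract a free wave and bound a modified energy together with a Morawetz norm. This scheme was used for random data in energy-critical problems \cite{DLM,KMV}. Here the required weighted estimates hold for every radial free wave.

\section{Preliminary}

\subsection{Definitions and notation}
We write $p=q-1$, $q'=q/p$, $f(u)=|u|^{p-1}u$, $\vec Q=(Q,0)$ and $\jb a=(1+|a|^2)^{1/2}$. The $L^2$ inner product is $\jb{\cdot,\cdot}$. We put $S(I)=L^q(I\times\R^d)$; for a pair, this norm refers to the first component. A solution in $\HH^s$ is a solution of Duhamel's formula that is continuous in $\HH^s$ and lies in $S(J)$ for compact $J$. Unless stated otherwise, $s=1$. For $\nu\in\R^d$ the Lorentz boost is
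\[
L_\nu(t,x)=(\jb\nu t-\nu\cdot x,\ x^\perp+\jb\nu x^\parallel-\nu t),
\]
where $x^\parallel$ and $x^\perp$ are the components of $x$ parallel and orthogonal to $\nu$. We fix $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on the unit ball.

\subsection{Well-posedness theory}
The Strichartz estimate \cite[Lemma 2.5]{CGM} gives
\begin{equation}\label{str}
\|\vec u\|_{L^\infty(I;\HH^{1/2})}+\|u\|_{S(I)}\lesssim\|\vec u(t_0)\|_{\HH^{1/2}}+\|(\partial_t^2-\Delta+1)u\|_{L^{q'}(I\times\R^d)}.
\end{equation}
We record its standard consequences.

\begin{proposition}\label{lwp}
Let $\frac12\le s\le1$.

(a) Equation \eqref{kg} is locally well-posed in $\HH^s$. A solution in $\HH^{1/2}$ with $\|u\|_{S(I)}\le L$ and $\vec u(t_0)\in\HH^s$ is a solution in $\HH^s$, and $\sup_I\|\vec u\|_{\HH^s}\le C(L)\|\vec u(t_0)\|_{\HH^s}$. Here $\vec u(t_0)$ may be replaced by the asymptotic state at $-\infty$. A solution scatters forward if and only if its $S$ norm on its forward lifespan is finite. For $s=1$, the lifespan is bounded below in terms of the norm of the data. Small data give global solutions with $\|u\|_{S(\R)}+\sup\|\vec u\|_\HH\lesssim\|\vec u(0)\|_\HH$.

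(b) Let $\tilde u$ solve \eqref{kg} on $I\ni t_0$ up to an error $F$, with $\|\tilde u\|_{S(I)}\le L$. If
\[
\|V(t-t_0)(\vec u(t_0)-\vec{\tilde u}(t_0))\|_{S(I)}+\|F\|_{L^{q'}(I\times\R^d)}\le\e(L),
\]
then the solution $u$ exists on $I$ and $\|u\|_{S(I)}\le L+1$. In particular, the set of forward scattering data is open.

(c) If $\int_{|x-y|>R}(u_t^2+|\nabla u|^2+u^2)(t_0)\,dx\le\eta^2$ with $\eta$ small, then on $|x-y|>R+1+|t-t_0|$ the solution agrees with a global solution of size $O(\eta)$ in $L^\infty\HH\cap S(\R)$.

(d) Let $u_n$ be solutions, uniformly bounded in $\HH$ on intervals that exhaust $I$. Along a subsequence, $\vec u_n(t)\wto\vec U(t)$ for all $t\in I$, where $U$ is a solution.
\end{proposition}

Existence and (b) follow from \eqref{str} and $|f(a)-f(b)|\lesssim(|a|+|b|)^{4/d}|a-b|$. For regularity, apply the same estimates to $u(\cdot+h)-u$ and use the description of $H^s$ by finite differences. Part (c) is finite speed of propagation, applied to truncated data. Part (d) follows from the theorems of Rellich and Arzel\`a-Ascoli, together with $H^1\subset L^q$.

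We also use the local conservation laws
\begin{equation}\label{cons}
\partial_te+\dv m=0,\qquad \partial_tm+\dv\Sigma=0,
\end{equation}
where $e=\frac12(u_t^2+|\nabla u|^2+u^2)+\frac\mu q|u|^q$, $m=-u_t\nabla u$ and $\Sigma=\nabla u\otimes\nabla u+(u_t^2-e)\,\mathrm{Id}$. The main theorem of \cite{CGM} enters in the following form.

\begin{theorem}[{\cite[Theorem 1.1, Proposition 2.12 and Section 3]{CGM}}]\label{cgm}
If $\mu=1$, every solution in $\HH$ is global and $\|u\|_{S(\R)}\le\Lambda(E(u))$, where $\Lambda$ is finite and non-decreasing. If $\mu=-1$ and $E(u)<E_Q$, then $u$ scatters in both directions when $\|u_0\|_2<\|Q\|_2$, and blows up in both directions otherwise.
\end{theorem}

From now on $\mu=-1$, except in Sections \ref{defoc} and \ref{apriori}.

\subsection{Variational estimates}
Define the Nehari and virial functionals
\[
K_0(u)=\|u\|_{H^1}^2-\|u\|_q^q,\qquad K_1(u)=\|\nabla u\|_2^2-\tfrac d{d+2}\|u\|_q^q.
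\]
Direct computation gives
\begin{gather}
2E=\|u_t\|_2^2+\|u\|_2^2+K_1(u),\label{EK}\\
\frac d{dt}\jb{u,u_t}=\|u_t\|_2^2-K_0(u),\qquad \int\tr\Sigma\,dx=K_1(u)+\frac d2\,\frac d{dt}\jb{u,u_t}.\label{vir}
\end{gather}
The minimum of $E(u,0)$ over $\{u\ne0:K_0(u)=0\}$ is $E_Q$, and it is attained exactly on $\QQ$ (see \cite{IMN,K}). The sharp Gagliardo-Nirenberg inequality reads
\begin{equation}\label{GNi}
K_1(u)\ge\big(1-(\|u\|_2/\|Q\|_2)^{4/d}\big)\|\nabla u\|_2^2.
\end{equation}

\begin{lemma}\label{sign}
Let $E(u)=E_Q$ and $\vec u(0)\notin\QQ$. Then either $K_0(u(t))<0$ for all $t$, or $K_0(u(t))\ge0$ for all $t$. In the first case $u$ scatters in neither direction. In the second case $u$ is global, $\|u(t)\|_2\le\|Q\|_2$ and $K_1(u(t))\ge0$.
\end{lemma}

\begin{proof}
The functional $K_0(u(t))$ vanishes only when $u(t)=0$, and $K_0\ge0$ near $0$. So both sets of times are open. If $K_0<0$, then $\|u\|_q\gtrsim1$ by Sobolev's inequality, whereas scattering implies $\|u(t)\|_q\to0$.

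If $K_0\ge0$, then $\|\vec u\|_\HH^2\le(d+2)E$, so $u$ is global. Suppose that $\|\lambda u(t)\|_2=\|Q\|_2$ for some $\lambda\in(0,1)$. Then $E(\lambda u(t),0)\ge E_Q$ by \eqref{EK} and \eqref{GNi}. This is impossible, because $\lambda\mapsto E(\lambda u(t),0)$ is strictly increasing on $[0,1]$. Thus $\|u(t)\|_2\le\|Q\|_2$, and $K_1\ge0$ by \eqref{GNi}.
\end{proof}

The next lemma combines an argument of T. Cazenave \cite{C} with the fact that the potential energy of \eqref{kg} controls the $S$ norm.

\begin{lemma}\label{bdd}
A forward global solution satisfies $\sup_{t\ge0}\|\vec u(t)\|_\HH\le C(\|\vec u(0)\|_\HH)$. Consequently, the set of data that blow up forward is open. A solution defined on $\R$ is bounded in $\HH$ in terms of an upper bound for its energy.
\end{lemma}

\begin{proof}
Let $M=\|u\|_2^2$ and $M_*=2qE/(q-2)$. By \eqref{vir},
\begin{equation}\label{M2}
M''=(q+2)\|u_t\|_2^2+(q-2)\|u\|_{H^1}^2-2qE.
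\end{equation}
If $M>M_*$ and $M'>0$ at some time, these inequalities persist and $MM''\ge\frac{q+2}4(M')^2$. Then $M^{-(q-2)/4}$ is positive, concave and strictly decreasing, so $u$ blows up. Hence $M\le\max(M(0),M_*)$ for a forward global solution. For a solution on $\R$, time reversal shows that $M'=0$ on the open set $\{M>M_*\}$. As $M''>0$ there, this set is empty.

Fix $\tau>0$. In the forward global case, choose it so that the local theory bounds $u$ on $[0,\tau]$, and consider only $t\ge\tau$. Testing \eqref{M2} against a bump function bounds $\int_t^{t+\tau}\|\vec u\|_\HH^2$ uniformly in $t$. Since $\|u\|_q^q=\frac q2\|\vec u\|_\HH^2-qE$, the norm $\|u\|_{S([t,t+\tau])}$ is also bounded. Proposition \ref{lwp}(a) now gives the pointwise bounds. By continuous dependence, the set of forward global data is therefore closed.
\end{proof}

We turn to a neighbourhood of $\QQ$. The operator $\LL=-\Delta+1-pQ^{p-1}$ has essential spectrum $[1,\infty)$, and its kernel is spanned by the $\partial_jQ$. It has a single, simple, negative eigenvalue $-k^2$, with eigenfunction $\rho>0$, radial and normalized in $L^2$ (see \cite{CGNT,K}). Also $\LL Q=-(p-1)Q^p$, so $\jb{\LL Q,Q}<0$ and $\LL\ge0$ on $(Q^p)^\perp$. It follows that
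\begin{equation}\label{coer}
c\|h\|_{H^1}^2\le\jb{\LL h,h}+C\jb{h,\zeta}^2\qquad\text{for }h\perp\nabla Q,\quad\zeta\in\{\rho,Q^p\}.
\end{equation}
Write $\delta(t)=\dist_\HH(\vec u(t),\QQ)$, and let $\delta_0$ be a small constant. While $\delta\le\delta_0$, the implicit function theorem gives a sign and a $C^1$ path $y(t)$ with
\[
\pm\vec u(t,\cdot+y(t))=(Q+h,g),\qquad h\perp\nabla Q,\qquad\|(h,g)\|_\HH\sim\delta.
\]
Set $a=\jb{h,\rho}$, $a_\pm=a\pm k^{-1}\jb{g,\rho}$ and $\gamma=\min(1,4/d)$. The equation becomes
\[
h_t=g+\dot y\cdot\nabla(Q+h),\qquad g_t=-\LL h+\dot y\cdot\nabla g+f(Q+h)-f(Q)-f'(Q)h.
\]
Pairing with $\nabla Q$ and $\rho$, we obtain
\begin{equation}\label{ode}
|\dot y|\lesssim\delta,\qquad \dot a_\pm=\pm ka_\pm+O(\delta^{1+\gamma}).
\end{equation}
The expansion $2(E-E_Q)=\jb{\LL h,h}+\|g\|_2^2+o(\delta^2)$ and \eqref{coer} give
\begin{equation}\label{da}
\delta\lesssim(E-E_Q)_+^{1/2}+|a|.
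\end{equation}

\begin{lemma}\label{near}
If $E=E_Q$ and $0<\delta\le\delta_0$, then $|K_0(u)|\sim\delta$ and $aK_0(u)<0$.
\end{lemma}

\begin{proof}
Let $h_\theta=a\rho+\theta(h-a\rho)$ for $0\le\theta\le1$. Then $\jb{\LL h_\theta,h_\theta}\le\jb{\LL h,h}\le o(\delta^2)$ and $\|h_\theta\|_2\ge|a|\gtrsim\delta$. By \eqref{coer}, $|\jb{h_\theta,Q^p}|\gtrsim\delta$ for every $\theta$. Thus $\jb{h,Q^p}$ has size $\delta$ and the sign of $a$. Finally, $K_0(Q+h)=-(q-2)\jb{h,Q^p}+O(\delta^2)$.
\end{proof}

\begin{lemma}\label{trap}
If $\delta(t)\le\delta_0$ for all large $t$, then $\limsup_{t\to\infty}\delta(t)\lesssim(E-E_Q)_+^{1/2}$. If in addition $E=E_Q$, then $\vec u(t)$ converges to a point of $\QQ$ at rate $e^{-ct}$, where $c\in(0,k)$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $D(t)=\sup_{t'\ge t}\delta(t')$. Integrate \eqref{ode} from $\infty$ for $a_+$, and from $t$ for $a_-$. For $t'\ge t+T$ this gives $|a(t')|\lesssim(e^{-kT}+\delta_0^\gamma)D(t)$. With $T$ a large constant and $\delta_0$ small, \eqref{da} yields
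\[
D(t+T)\le C(E-E_Q)_+^{1/2}+\tfrac12D(t).
\]
Both claims follow, using $|\dot y|\lesssim\delta$ for the second.
\end{proof}

\section{Proof of the main theorems}

This section deduces the main theorems from two ingredients, Theorems \ref{bubble} and \ref{energy}. These are established in Sections \ref{profile} and \ref{apriori}.

\subsection{Existence of a non-radiative profile}
A non-zero non-radiative solution $U$ does not scatter. Otherwise its asymptotic state would vanish, and the small data theory would give $U=0$. Hence $E(U)\ge E_Q$ by Theorem \ref{cgm}.

\begin{theorem}[Concentration on one profile]\label{bubble}
Let $u_n$ be solutions with $\sup_nE(u_n)<E_*$. Suppose that either
\begin{itemize}
\item[(1)] $u_n=u(\cdot+t_n)$, where $t_n\to\infty$ and $u$ is forward global and non-scattering, or
\item[(2)] each $u_n$ is non-zero and non-radiative.
\end{itemize}
Along a subsequence, there are $x_n\in\R^d$ and a non-zero non-radiative solution $U$ such that, for every $t$, $\vec u_n(t,\cdot+x_n)\wto\vec U(t)$ in $\HH$ and $u_n(t,\cdot+x_n)\to U(t)$ in $L^q$. Moreover,
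\begin{equation}\label{defect}
\tfrac12\|\vec u_n(0,\cdot+x_n)-\vec U(0)\|_\HH^2=E(u_n)-E(U)+o(1).
\end{equation}
\end{theorem}

Theorem \ref{main}(i) follows from case (1) and Lemma \ref{bdd}. Note that (S) and (T) exclude each other, since (S) implies $\|u(t)\|_q\to0$.

For part (iv) we need the following lemma. The Appendix contains its proof and the precise definition of the boost.

\begin{lemma}\label{boost}
Let $u$ be forward global and $\nu\in\R^d$. The boost $u^\nu$ of $u$ is a solution in $\HH$ on some interval $[T,\infty)$, and $(E,P)(u^\nu)=L_\nu(E(u),P(u))$. It scatters forward if and only if $u$ does.
\end{lemma}

If $u$ is forward global and non-scattering, Theorem \ref{cgm} gives $\jb\nu E-\nu\cdot P\ge E_Q$ for all $\nu$. The choice $\nu=P/E_Q$ yields $E\ge(E_Q^2+|P|^2)^{1/2}$. The choice $\nu=P(E^2-|P|^2)^{-1/2}$ then yields $E(u^\nu)=(E^2-|P|^2)^{1/2}$. This proves Theorem \ref{main}(iv).

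\subsection{Rigidity}

\begin{theorem}[Rigidity at the threshold]\label{rigid}
Let $U$ be a solution on $\R$ with $E(U)=E_Q$. Suppose that every sequence $\vec U(t_n)$ has a subsequence that converges in $\HH$ after spatial translations. Then $\vec U(0)\in\QQ$.
\end{theorem}

\begin{proof}
Suppose not, so that $\delta(t)>0$ for all $t$. If $K_0(U)<0$, then $\|U\|_2^2$ is bounded and strictly convex on $\R$ by \eqref{vir}, which is impossible. By Lemma \ref{sign}, we therefore have $K_0(U)\ge0$, $K_1(U)\ge0$ and $\|U\|_2\le\|Q\|_2$ at all times.

All translates of a scattering solution tend weakly to zero, so $U$ does not scatter. Hence $P(U)=0$ by Theorem \ref{main}(iv). Let $x(t)$ be the centre of a unit ball that maximizes the integral of $U_t^2+|\nabla U|^2+U^2$. Then $x(t)$ is locally bounded, and $\{\vec U(t,\cdot+x(t)):t\in\R\}$ is precompact in $\HH$.

\smallskip
\textbf{Step 1. Positivity on time intervals.} We claim that for every $\eta>0$ there is $c(\eta)>0$ such that, for compact intervals $I$,
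\begin{equation}\label{avg}
|I|\ge1,\quad\sup_I\delta\ge\eta\quad\Longrightarrow\quad\int_IK_1(U)\,dt\ge c(\eta).
\end{equation}
Otherwise, compactness and continuous dependence give a solution $\tilde U$ on $[0,1]$ with energy $E_Q$, such that $\|\tilde U\|_2\le\|Q\|_2$, $K_1(\tilde U)\equiv0$, and the distance to $\QQ$ is at least $\eta$ at some time. By \eqref{GNi}, $\|\tilde U(t)\|_2\in\{0,\|Q\|_2\}$, so this norm is constant. The value $0$ is excluded by the energy. The other value forces $\tilde U_t\equiv0$ by \eqref{EK}. Then $K_0(\tilde U)=0$ by \eqref{vir}, and so $(\tilde U,0)\in\QQ$, a contradiction.

\smallskip
\textbf{Step 2. Approach to $\QQ$.} Let $R=\sqrt T+\sup_{[0,T]}|x(t)|$ and $b(x)=x\chi(x/R)$. As $T\to\infty$, compactness gives $\int_{|x|>R}(|e|+|m|+|\Sigma|)\,dx=o(1)$, uniformly on $[0,T]$. Using \eqref{cons} and $P=0$, we find on $[0,T]$ that
\[
\frac d{dt}\int be\,dx=o(1),\qquad\int be\,dx=E_Q\,x(t)+o(R).
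\]
The second formula follows by splitting the integral at $|x-x(t)|=T^{1/4}$. Hence $\sup_{[0,T]}|x(t)|=o(R)+o(T)$, and so $R=o(T)$. Next, by \eqref{cons} and \eqref{vir},
\[
\frac d{dt}\Big(\int b\cdot m\,dx-\frac d2\jb{U,U_t}\Big)=K_1(U)+o(1).
\]
The bracket is $O(R)$, so $\int_0^TK_1(U)\,dt=o(T)$. By \eqref{avg} and time reversal,
\[
\liminf_{t\to\infty}\delta(t)=\liminf_{t\to-\infty}\delta(t)=0.
\]

\textbf{Step 3. Exclusion of a return.} Let $\eta<\min_{[-1,1]}\delta$ be small. Constants below do not depend on $\eta$. By Step 2 there are $t_1<-1$ and $t_2>1$ with $\delta(t_1)=\delta(t_2)=\eta$ and $\delta\ge\eta$ on $[t_1,t_2]$. Put $T=t_2-t_1$, and let $y_i$ be the centre of a point of $\QQ$ closest to $\vec U(t_i)$.

By Proposition \ref{lwp}(c), $U(t_2)$ is small on $|x-y_1|>T+R_0$ for a large constant $R_0$. Thus $|y_2-y_1|\le C_0T$. Let $y(t)$ be affine with $y(t_i)=y_i$, and set
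\[
r(t)=2\eta^{-1/2}+(C_0+1)\min(t-t_1,t_2-t).
\]
If $|x-y(t)|\ge r(t)$, then $|x-y_i|\ge2\eta^{-1/2}+|t-t_i|$ for the nearer endpoint $t_i$. Proposition \ref{lwp}(c) and the exponential decay of $Q$ give
\[
\int_{|x-y(t)|\ge r(t)}(|m|+|\Sigma|)\,dx\lesssim\eta^2,\qquad t_1\le t\le t_2.
\]
Now take $b(t,x)=(x-y(t))\chi\big((x-y(t))/r(t)\big)$. Its first derivatives are bounded. On $|x-y(t)|<r(t)$ we have $\nabla b=\mathrm{Id}$ and $\partial_tb=-\dot y$. For $0<\kappa<1$ define
\[
X(t)=\int b\cdot m\,dx-\Big(\frac d2+\kappa\Big)\jb{U,U_t}.
\]
Since $P=0$ and $\|U_t(t_i)\|_2\le\eta$, we obtain
\begin{equation}\label{Xp}
X'=\tfrac12K_1+F+O(\eta^2),\qquad|X(t_i)|\lesssim\eta^{1/2},
\end{equation}
where $F=\frac12K_1+\kappa(K_0-\|U_t\|_2^2)$.

By Lemma \ref{near}, there is $\delta_1>0$ such that $K_0-\|U_t\|_2^2\gtrsim\delta$ whenever $\delta\le\delta_1$. Fix $\kappa$ with $8\kappa\sup_\R|K_0-\|U_t\|_2^2|\le c(\delta_1)$. Divide $[t_1,t_2]$ into intervals $I$ of length between $1$ and $2$. If $\delta\le\delta_1$ on $I$, then $F\gtrsim\eta$ on $I$. Otherwise $\int_IF\ge c(\delta_1)/4$ by \eqref{avg}. In total, $\int_{t_1}^{t_2}F\ge c\eta T$, which absorbs the error $O(\eta^2T)$ from \eqref{Xp}. We conclude that
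\[
\int_{-1}^1K_1(U)\,dt\lesssim\eta^{1/2}.
\]
Letting $\eta\to0$ contradicts \eqref{avg}.
\end{proof}

We can now prove the estimate in Theorem \ref{main}(ii). Let $U$ be non-radiative with energy $E_Q$. Apply case (2) of Theorem \ref{bubble} to its time translates. The limit has energy at least $E_Q$, so the convergence is strong by \eqref{defect}. Theorem \ref{rigid} gives $\vec U(0)\in\QQ$.

In the same way, the data of any sequence of non-radiative solutions with energies tending to $E_Q$ converge strongly to a point of $\QQ$, after translation and extraction. Hence there is $\e_0>0$ such that every non-zero non-radiative solution with $E<E_Q+\e_0$ has $\dist_\HH(\vec U(0),\QQ)\le\delta_0/4$. We also require $\sqrt{2\e_0}\le\delta_0/4$ and $E_Q+\e_0<E_*$.

If $u$ satisfies (T) and $E(u)<E_Q+\e_0$, then case (1) of Theorem \ref{bubble} and \eqref{defect} give $\limsup_{t\to\infty}\delta(t)\le\delta_0/2$. Lemma \ref{trap} yields the desired estimate.

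\subsection{Threshold solutions and the nine cases}
We complete the proof of Theorem \ref{main}. By what precedes and Lemma \ref{trap}, a solution of energy $E_Q$ that satisfies (T) converges at rate $e^{-ct}$ to a point of $\QQ$. After a translation and a change of sign, this point is $\vec Q$.

\smallskip
\textbf{Step 1. Uniqueness.} For $\xi=(h,g)$ put $\alpha(\xi)=\jb{h,\rho}-k^{-1}\jb{g,\rho}$ and $\Pi\xi=\frac12\alpha(\xi)(\rho,-k\rho)$. Let $\mathcal A$ be the time-one map of $w_{tt}+\LL w=0$ on $\HH^{1/2}$. By the spectral theorem, $\mathcal A$ commutes with the projection $\Pi$, and
\[
\mathcal A\Pi=e^{-k}\Pi,\qquad\|\mathcal A^{-n}(1-\Pi)\|\lesssim n\quad(n\ge1).
\]
Let $u,\tilde u$ converge to $\vec Q$ at rate $e^{-ct}$ and stay within a small distance $\eta$ of it for $t\ge0$. We claim that $\alpha(\vec u(0)-\vec{\tilde u}(0))=0$ implies $u=\tilde u$.

The difference $w=u-\tilde u$ solves $w_{tt}+\LL w=\omega w$, where
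\[
\omega=\int_0^1f'(\tilde u+\theta w)\,d\theta-f'(Q)
\]
is $o(1)$ in $L^\infty_tL_x^{(d+2)/2}$ as $\eta\to0$. By \eqref{str}, $\xi_n=\vec w(n)$ satisfies $\xi_{n+1}=\mathcal A\xi_n+\zeta_n$ with $\|\zeta_n\|_{\HH^{1/2}}\le o(1)\|\xi_n\|_{\HH^{1/2}}$. Since $\Pi\xi_0=0$ and $\xi_n$ decays exponentially,
\[
\xi_n=\sum_{0\le j<n}e^{-k(n-1-j)}\Pi\zeta_j-\sum_{j\ge n}\mathcal A^{n-1-j}(1-\Pi)\zeta_j.
\]
As $0<c<k$, the finite number $B=\sup_ne^{cn}\|\xi_n\|_{\HH^{1/2}}$ obeys $B\le o(1)B$. This proves the claim.

Taking $\tilde u=Q$, we see that for a non-static $u$ the function $\alpha(\vec u(t)-\vec Q)$ has no zeros for large $t$. It also tends to $0$. Two solutions for which it has the same eventual sign take a common value at late times, so they agree after a time translation. Thus, up to time translation, at most two non-static solutions converge to $\vec Q$.

\smallskip
\textbf{Step 2. Existence.} Let $u_\e$ be the radial solution with data $(Q,\e\rho)$, where $\e\ne0$ is small. It has $E=E_Q+\e^2/2$, $y=0$ and $a_\pm(0)=\pm\e/k$. Let $\tau_\e$ be the first positive time at which $\|\vec u_\e-\vec Q\|_\HH=\delta_0$.

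As long as $t\le\tau_\e$, $|a_-|\le2|a_+|$ and $|\e|\le2k|a_+|$, we have $\delta\lesssim|a_+|$ by \eqref{da}. Then \eqref{ode} gives
\[
\frac d{dt}|a_+|\ge\frac k2|a_+|,\qquad|a_-|\le\frac{|\e|}k+C\delta_0^\gamma|a_+|.
\]
These improve the two assumed inequalities, which therefore hold up to $\tau_\e$. It follows that $\tau_\e<\infty$, and that $a(\tau_\e)$ has the sign of $\e$ and size comparable to $\delta_0$. By continuous dependence, $\tau_\e\to\infty$ as $\e\to0$.

Let $\e\to0$ along any sequence of fixed sign. A subsequence of $u_\e(\cdot+\tau_\e)$ converges weakly to a radial solution $W$ that stays within $\delta_0$ of $\vec Q$ on $(-\infty,0]$. By Theorem \ref{cgm}, $E(W)\ge E_Q$. Since $H^1_{\rm rad}\subset L^q$ is compact,
\[
\tfrac12\|\vec u_\e(\tau_\e)-\vec W(0)\|_\HH^2\to E_Q-E(W).
\]
Hence $E(W)=E_Q$ and the convergence is strong. By Lemma \ref{trap}, $\vec W(t)\to\vec Q$ exponentially as $t\to-\infty$. By Lemma \ref{near}, $K_0(W(0))$ has the sign of $-\e$.

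The solution $W$ cannot satisfy (T) forward. If it did, it would converge to points of $\QQ$ in both directions, contradicting Theorem \ref{rigid}. By Lemma \ref{sign}, it blows up forward when $\e>0$ and scatters forward when $\e<0$. Define $W^\pm(t)=W(-t)$ for $\pm\e>0$. Together with Step 1, Lemma \ref{sign} and part (i), this proves Theorem \ref{main}(iii).

\smallskip
\textbf{Step 3. The nine cases.} Forward scattering and forward blow-up are open conditions. By the strong convergence in Step 2, $u_\e$ therefore blows up forward for all small $\e>0$, and scatters forward for all small $\e<0$. Since $u_\e(-t)=u_{-\e}(t)$, this gives the two combinations of (B) with (S). The solutions $W^\pm$ and their time reversals give four more. The data $(0,0)$, $(2Q,0)$ and $(Q,0)$ give the remaining three. This finishes the proof of Theorem \ref{main}. \qed

\subsection{The defocusing case}\label{defoc}
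Here $\mu=1$, and $N,M\ge1$ denote dyadic numbers.

\begin{theorem}[A priori bound]\label{energy}
For $s_d<s<1$ there is $\e=\e(d,s)>0$ with the following property. Let $z=\sum_Nz_N$ be a finite sum of real radial free solutions, where $z_N$ has frequencies in $N/2\le|\xi|\le2N$ and $\|\vec z_N\|_{\HH^0}\le\e N^{-s}$. Then every solution $u$ in $\HH$ satisfies
\[
\sup_{t\in\R}\|\vec u(t)-\vec z(t)\|_\HH^2\lesssim_{d,s}1+\|\vec u(0)-\vec z(0)\|_\HH^2+\|u(0)\|_q^q.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rough}]
Move finitely many Littlewood-Paley pieces of $\psi$ into $\varphi$. We may then assume that the pieces $z_N$ of the free wave $z$ with data $\psi$ satisfy the bounds above. Let $z^K=\sum_{N\le K}z_N$, and let $u^K$ be the global solution with data $\varphi+\vec z^K(0)$. Since $H^s\subset L^q$, Theorem \ref{energy} bounds $\vec u^K(t)-\vec z^K(t)$ in $\HH$, uniformly in $t$ and $K$. By Theorem \ref{cgm}, the solution with data $\vec u^K(t_0)-\vec z^K(t_0)$ at time $t_0$ has $S(\R)$ norm at most some $L$, independent of $t_0$ and $K$.

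The norms $\|z^K\|_{S(\R)}$ are bounded by \eqref{str}. So $\R$ splits into a bounded number of intervals $I$ with $\|z^K\|_{S(I)}\le\e(L)$. Proposition \ref{lwp}(b) gives $\|u^K\|_{S(I)}\le L+1$ on each of them. Thus $\sup_K\|u^K\|_{S(\R)}<\infty$. Since $z^K\to z$ in $S(\R)$, another application of Proposition \ref{lwp}(b) shows that $u$ is global and lies in $S(\R)$. Scattering in $\HH^s$ follows from Proposition \ref{lwp}(a).
\end{proof}

\section{The non-radiative profile: proof of Theorem \ref{bubble}}\label{profile}

We first restate the profile decomposition and the large scale approximation of \cite{CGM} in our notation, for $\mu=-1$.

\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{CGM}}]\label{pd}
Let $\varphi_n$ be bounded in $\HH$. Along a subsequence, $\varphi_n=\sum_{j\le J}\varphi_n^j+w_n^J$, with finitely or infinitely many profiles and with parameters $(\lambda_n^j,t_n^j,x_n^j,\nu_n^j)$, such that the following holds.

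(a) $\sum_j\lim_n\|\varphi_n^j\|_\HH^2\le\limsup_n\|\varphi_n\|_\HH^2$ and $\lim_J\limsup_n\|V(t)w_n^J\|_{S(\R)}=0$. Each $\nu_n^j$ converges. For $j\ne l$, with $(s_n,y_n)=L_{\nu_n^l}(t_n^l-t_n^j,x_n^l-x_n^j)$,
\begin{equation}\label{orth}
\frac{\lambda_n^j}{\lambda_n^l}+\frac{\lambda_n^l}{\lambda_n^j}+\lambda_n^j|\nu_n^j-\nu_n^l|+\frac{|s_n|}{(\lambda_n^l)^2}+\frac{|y_n|}{\lambda_n^l}\to\infty.
\end{equation}

(b) Either $\lambda_n^j\to\infty$ or $\lambda_n^j\equiv1$. In the latter case $\varphi_n^j=V(-t_n^j)\varphi^j(\cdot-x_n^j)$, where $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, and $V(t_n^j)\varphi_n(\cdot+x_n^j)\wto\varphi^j\ne0$.

(c) Suppose that $\lambda_n^j\to\infty$ and $\lim_n\frac12\|\varphi_n^j\|_\HH^2<E_*$. For large $n$, the solutions $u_n^j$ with data $\varphi_n^j$ are global and bounded in $S(\R)$. For each $\e>0$ there is $\Psi\in C_c^\infty(\R^{1+d})$ such that, for large $n$,
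\[
\Big\|u_n^j\big((t_n^j,x_n^j)+L_{\nu_n^j}^{-1}(t,x)\big)-(\lambda_n^j)^{-\frac d2}\Re\Big[e^{-it}\Psi\Big(\frac t{(\lambda_n^j)^2},\frac x{\lambda_n^j}\Big)\Big]\Big\|_{S(\R)}<\e.
\]
\end{theorem}

The weak convergence in (b) is shown in Step 4 of the proof of \cite[Theorem 3.4]{CGM}. In (c), the profile is built from a function $\phi^j\in L^2$ by frequency truncation, dilation, a boost and translations. The hypothesis in \cite{CGM} is $\|\phi^j\|_2^2<(2C_d)^{-d/2}\|Q\|_2^2=2E_*$. Boosts are unitary on $\HH^{1/2}$, so $\|\phi^j\|_2\le\lim_n\|\varphi_n^j\|_\HH$ and our hypothesis implies theirs.

Let $\mathcal D$ be the set of pairs whose Fourier transforms lie in $C_c^\infty$. For $\psi\in\mathcal D$ and $\sigma\in\R$ define
\[
[\varphi]_{\sigma,\psi}=\sup_{y\in\R^d}\big|\jb{V(\sigma)\varphi,\psi(\cdot-y)}_\HH\big|.
\]
For fixed $\varphi\in\HH$, dispersion and density show that $[\varphi]_{\sigma,\psi}\to0$ as $|\sigma|\to\infty$.

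\begin{proposition}\label{vanish}
Suppose that $\limsup_n\frac12\|\varphi_n\|_\HH^2<E_*$, and that $\sup_{\sigma\ge0}[\varphi_n]_{\sigma,\psi}\to0$ for every $\psi\in\mathcal D$. Then, for infinitely many $n$, the solution with data $\varphi_n$ scatters forward.
\end{proposition}

\begin{proof}
Apply Theorem \ref{pd}. If $\lambda_n^j\equiv1$, then (b) and the hypothesis force $t_n^j\to-\infty$. Hence $\|V(t)\varphi_n^j\|_{S([0,\infty))}\to0$. Part (c) applies to all the other profiles. We superpose them as in \cite{KSV}.

We claim that $\|u_n^ju_n^l\|_{L^{q/2}_{t,x}}\to0$ for distinct large scale profiles. By (c), up to an arbitrarily small error in $S(\R)$, the function $|u_n^j|$ is bounded by a multiple of $|B_n^j|^{-1/q}1_{B_n^j}$, where
\[
B_n^j=(t_n^j,x_n^j)+L_{\nu_n^j}^{-1}\{|t|\le C(\lambda_n^j)^2,\ |x|\le C\lambda_n^j\}.
\]
So it suffices to prove $|B_n^j\cap B_n^l|=o(|B_n^j|^{1/2}|B_n^l|^{1/2})$, and we may argue along subsequences. This is clear if the ratio of the scales tends to $0$ or $\infty$. Assume then that $\lambda_n^j\sim\lambda_n^l=:\lambda$.

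The set $B_n^j$ lies in a tube of radius $O(\lambda)$ and velocity $\nu_n^j/\jb{\nu_n^j}$. If $\lambda|\nu_n^j-\nu_n^l|\to\infty$, the two tubes overlap for a time $O(\lambda/|\nu_n^j-\nu_n^l|)=o(\lambda^2)$, as required. If $\lambda|\nu_n^j-\nu_n^l|$ is bounded, then $L_{\nu_n^l}L_{\nu_n^j}^{-1}=\mathrm{Id}+O(\lambda^{-1})$. A common point of the two sets would give $|s_n|\lesssim\lambda^2$ and $|y_n|\lesssim\lambda$, which \eqref{orth} excludes for large $n$. This proves the claim.

Let $\tilde u_n^J$ be the sum of the $u_n^j$ over the large scale profiles with $j\le J$. For real numbers $a_1,\dots,a_J$,
\[
\Big|\big|\textstyle\sum a_j\big|^q-\sum|a_j|^q\Big|+\Big|f\big(\sum a_j\big)-\sum f(a_j)\Big|^{q'}\lesssim_J\displaystyle\sum_{j\ne l}|a_j||a_l|^{q-1}.
\]
By the claim, $\tilde u_n^J$ solves \eqref{kg} up to an error that tends to $0$ in $L^{q'}_{t,x}$, and
\[
\limsup_n\|\tilde u_n^J\|_{S(\R)}^q\le\sum_j\limsup_n\|u_n^j\|_{S(\R)}^q.
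\]
The right side is independent of $J$. It is finite by (a), (c) and the small data theory. The free evolution of the difference between $\varphi_n$ and the data of $\tilde u_n^J$ is small in $S([0,\infty))$ when $J$ and then $n$ are large. Proposition \ref{lwp}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bubble}]
By Lemma \ref{bdd}, the $\vec u_n$ are uniformly bounded in $\HH$, on $[-t_n,\infty)$ in case (1) and on $\R$ in case (2).

\smallskip
\textbf{Step 1. Weak limits are non-radiative.} Let $w$ be a solution that is bounded in $\HH$, and let $\psi\in\mathcal D$. Put $r=\frac{2d}{d-3}\in(2,\infty]$. Then $pr'=\frac{2(d+4)}{d+3}$ lies in $[2,\frac{2d}{d-2}]$, so $f(w)$ is bounded in $L^{r'}$. Also $\|V(t)\psi\|_r\lesssim_\psi\jb t^{-3/2}$. Duhamel's formula gives, uniformly in $\tau$ and $y$,
\begin{equation}\label{cook}
\Big|\frac d{dt'}\jb{V(\tau-t')\vec w(t'),\psi(\cdot-y)}_\HH\Big|\lesssim_\psi\jb{t'-\tau}^{-3/2}.
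\end{equation}
In case (1), it follows that $V(-t)\vec u(t)$ has a weak limit $u_+$ as $t\to\infty$.

Take $w=u_n$ and $\tau=t+\sigma$. If $\sigma\ge0$, integrate \eqref{cook} up to $t$, starting from $-t_n$ in case (1) and from $-\infty$ in case (2). If $\sigma<0$, integrate from $t$ to $\infty$. In each situation $|t'-\tau|\ge|\sigma|$, so
\begin{equation}\label{norad}
[\vec u_n(t)]_{\sigma,\psi}\le C_\psi\jb\sigma^{-1/2}+\e_n(t+\sigma).
\end{equation}
Here $\e_n=0$ in case (2), while $\e_n(\tau)=[\vec u(0)]_{t_n+\tau,\psi}+[u_+]_{t_n+\tau,\psi}$ in case (1). In both cases $\e_n\to0$ uniformly on every half-line $[\tau_0,\infty)$.

Let $U$ be any weak limit of spatial translates of $u_n$, as in Proposition \ref{lwp}(d). It is a bounded solution on $\R$, and $[\vec U(t)]_{\sigma,\psi}\le C_\psi\jb\sigma^{-1/2}$. The choice $\sigma=-t$ shows that $U$ is non-radiative.

\smallskip
\textbf{Step 2. Some weak limit is non-zero.} Suppose that $\vec u_n(0,\cdot+x_n)\wto0$ for all sequences $x_n$. Then $u_n(0)\to0$ in $L^q$ by Lions' vanishing lemma \cite{L}. Hence $\frac12\|\vec u_n(0)\|_\HH^2=E(u_n)+o(1)$. Moreover, $[\vec u_n(0)]_{\sigma,\psi}\to0$ locally uniformly in $\sigma$. By \eqref{norad}, this convergence is uniform in $\sigma\ge0$. Proposition \ref{vanish} shows that some $u_n$ scatters forward, which is false in both cases.

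\smallskip
\textbf{Step 3. There is only one profile.} Extract successively non-zero weak limits $U^1,\dots,U^J$, along sequences $x_n^j$ with $|x_n^j-x_n^l|\to\infty$ for $j\ne l$. Put
\[
\vec r_n=\vec u_n(0)-\sum_{j\le J}\vec U^j(0,\cdot-x_n^j).
\]
The squared $\HH$ norms decouple, and $\frac12\|\vec U^j(0)\|_\HH^2\ge E(U^j)\ge E_Q$. So the extraction stops at some finite $J\ge1$, at which point all translates of $\vec r_n$ tend weakly to zero. Its first component then tends to $0$ in $L^q$, and
\[
E(u_n)=\sum_{j\le J}E(U^j)+\tfrac12\|\vec r_n\|_\HH^2+o(1).
\]
By \eqref{Estar}, $J=1$. This proves \eqref{defect} with $U=U^1$ and $x_n=x_n^1$.

Finally, if $|x_n'-x_n|\to\infty$, any weak limit of $u_n(\cdot,\cdot+x_n')$ has zero data and so vanishes identically. Thus, for each $t$, all translates of $u_n(t,\cdot+x_n)-U(t)$ tend weakly to zero. Lions' lemma gives the convergence in $L^q$.
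\end{proof}

\section{Energy bound for rough data: proof of Theorem \ref{energy}}\label{apriori}

In this section $\mu=1$. By time reversal it is enough to work on $[0,T]$, with bounds independent of $T$. For $R\in2^{\mathbb Z}$, let $\|\cdot\|_{a,b;R}$ be the $L^a_tL^b_x$ norm on $\Gamma_R=[0,T]\times\{R/2\le|x|\le R\}$. Set
\[
Z_N=|z_N|+N^{-1}|\nabla_{t,x}z_N|+|\nabla\Delta^{-1}\partial_tz_N|.
\]

\begin{lemma}[Radial free waves]
For $2\le r\le\infty$,
\begin{align}
\|Z_N\|_{r,r;R}&\lesssim\e N^{\frac12-\frac1r-s}R^{\frac dr}(R+N^{-1})^{-\frac{d-1}2},\label{ra}\\
\|Z_N\|_{2,r;R}&\lesssim\e N^{-s}R^{\frac12}(NR^{1-d})^{\frac12-\frac1r}&&(R\ge1),\label{rb}\\
\|Z_N\|_{4,\infty;R}&\lesssim\e N^{\frac34-s}R^{-1}&&(R\ge1,\ d=3).\label{rc}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $w$ and $N^{-1}\partial_{|x|}w$, where $w=e^{\pm it\jb\nabla}g$, and $g$ is radial with frequencies $\sim N$ and $\|g\|_2=1$. Up to a constant,
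\[
w(t,x)=\int_0^\infty e^{\pm it\jb\lambda}\,\widehat{d\omega}(\lambda x)\,\hat g(\lambda)\lambda^{d-1}\,d\lambda,
\]
where $d\omega$ is the measure on the unit sphere. The function $\widehat{d\omega}(x)$ and its derivatives are $O(\jb x^{-(d-1)/2})$. Plancherel's theorem and Bernstein's inequality, both in $t$, give
\[
\|N^{-j}\partial_{|x|}^jw(\cdot,x)\|_{L^r_t}\lesssim N^{\frac12-\frac1r}(|x|+N^{-1})^{-\frac{d-1}2},\qquad j=0,1,2.
\]
This implies \eqref{ra}, and \eqref{rb} for $r=2$. It also implies \eqref{rb} for $r=\infty$, by the one-dimensional inequality
\[
\sup_{[R/2,R]}|h|^2\lesssim\int_{R/2}^R(N|h|^2+N^{-1}|h'|^2).
\]
The other values of $r$ follow by interpolation.

When $d=3$, the odd extension of $|x|w$ is a one-dimensional Klein-Gordon wave. Its dispersive bound $N^{3/2}|t|^{-1/2}$ gives an $L^4_tL^\infty_x$ bound $N^{3/4}$ by the $TT^*$ argument. This proves \eqref{rc}.
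\end{proof}

\textbf{Step 1. Energy and Morawetz identities.} Put $v=u-z$. In this section we redefine
\[
e=\tfrac12(v_t^2+|\nabla v|^2+v^2)+\tfrac1q|u|^q,\quad m=-v_t\nabla v,\quad\Sigma=\nabla v\otimes\nabla v+(v_t^2-e)\,\mathrm{Id}.
\]
Since $z$ is a smooth free wave, \eqref{cons} and the equation give, in the sense of distributions,
\begin{gather*}
\partial_te+\dv m=f(u)z_t,\qquad\partial_tm+\dv\Sigma=-f(u)\nabla z,\\
v_t^2-e=\tfrac14(\partial_t^2-\Delta)v^2+\tfrac1{d+2}|u|^q-\tfrac12f(u)z.
\end{gather*}
Let $\phi=(R^2+|x|^2)^{1/2}$. Then
\begin{multline*}
\frac d{dt}\int\big(\nabla\phi\cdot m-\tfrac12\Delta\phi\,vv_t\big)dx
=\int\Big(\nabla^2\phi(\nabla v,\nabla v)-\tfrac14\Delta^2\phi\,v^2+\tfrac{\Delta\phi}{d+2}|u|^q\Big)dx\\
-\int f(u)\big(\nabla\phi\cdot\nabla z+\tfrac12\Delta\phi\,z\big)dx.
\end{multline*}
We have $|\nabla\phi|\le1$, $\nabla^2\phi\ge R^2\phi^{-3}$, $\Delta\phi\sim\phi^{-1}$ and, because $d\ge3$, $-\Delta^2\phi\ge15R^4\phi^{-7}$. By Hardy's inequality, the integral on the left is $O(\int e\,dx)$. Define
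\[
A=1+\sup_{[0,T]}\int e\,dx+\sup_{R>0}\frac1R\int_0^T\!\!\int_{|x|\le R}\big(|\nabla v|^2+R^{-2}v^2+|u|^q\big)\,dx\,dt.
\]
The identities above yield
\begin{equation}\label{A}
A\lesssim1+\int e(0)\,dx+\mathcal E,
\end{equation}
where
\[
\mathcal E=\sup_{t\le T}\Big|\int_0^t\!\!\int f(u)z_t\Big|+\sup_{R>0}\Big|\int_0^T\!\!\int f(u)\big(\nabla\phi\cdot\nabla z+\tfrac12\Delta\phi\,z\big)\Big|.
\]
Since $z$ has bounded frequencies, $\mathcal E$ and hence $A$ are finite. We will show that $\mathcal E\lesssim\e A$. For small $\e$, \eqref{A} then proves the theorem.

\smallskip
\textbf{Step 2. Redistribution of the derivative.} Let
\[
G=\Big(|u|+\sum_MZ_M\Big)^{4/d},\qquad Y=|\nabla v|+|x|^{-1}|v|,\qquad u_N=v+\sum_{M\le N}z_M.
\]
Then
\begin{gather*}
|f(u)-f(u_N)|\lesssim G\sum_{M>N}Z_M,\qquad|\nabla f(u_N)|\lesssim G\Big(|\nabla v|+\sum_{M\le N}MZ_M\Big),\\
|f(u)|+|f(u_N)|\lesssim G\Big(|v|+\sum_MZ_M\Big).
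\end{gather*}
In each term of $\mathcal E$ that contains a derivative of $z_N$, split $f(u)=f(u_N)+(f(u)-f(u_N))$. In the first part, integrate by parts in $x$, writing $\partial_tz_N=\dv\nabla\Delta^{-1}\partial_tz_N$ for the time derivative. We obtain
\[
\mathcal E\lesssim\sum_N\iint GYZ_N+\sum_{M,N}\iint G\big(\min(M,N)+|x|^{-1}\big)Z_MZ_N.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{E}
\mathcal E\lesssim\sum_{N,R}I_{N,R}+\Big(\sum_N\Big(\sum_RJ_{N,R}\Big)^{1/2}\Big)^2,
\end{equation}
where $I_{N,R}=\iint_{\Gamma_R}GYZ_N$ and $J_{N,R}=(N+R^{-1})\iint_{\Gamma_R}GZ_N^2$.

\smallskip
\textbf{Step 3. Estimates on annuli.} Put $\beta=\frac2{d+2}$. By \eqref{ra}, $\|Z_N\|_{q,q;R}\lesssim\e N^{\frac d{d+2}-s}R^{1/q}$, which is summable in $N$. Also $\|Z_N\|_{L^\infty_tL^2_x}\lesssim\e N^{-s}$. Therefore
\begin{equation}\label{G}
\|G\|_{1/\beta,1/\beta;R}\lesssim(AR)^\beta,\qquad\|G\|_{\infty,d/2;R}\lesssim A^{2/d},\qquad\|Y\|_{2,2;R}\lesssim(AR)^{1/2}.
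\end{equation}
Apply H\"older's inequality and \eqref{ra}, with $\frac1r=\frac12-\beta$ for $I_{N,R}$ and $r=q$ for $J_{N,R}$. Since $A\ge1$ and $\beta\le\frac12$, we find
\begin{equation}\label{IJ}
\begin{split}
I_{N,R}&\lesssim\e AN^{\beta-s}R^{\frac{4-d}{d+2}}\min(1,NR)^{\frac{d-1}2},\\
J_{N,R}&\lesssim\e^2AN^{1+\beta-2s}R^{\frac{4-d}{d+2}}\min(1,NR)^{d-2}.
\end{split}
\end{equation}
Both bounds are summable as $R\to0$. We claim that
\begin{equation}\label{sum}
\sum_RI_{N,R}\lesssim\e AN^{s_d-s}\log(2N),\qquad\sum_RJ_{N,R}\lesssim\e^2AN^{2(s_d-s)}\log(2N).
\end{equation}

If $d\ge5$, the sums of \eqref{IJ} are dominated by $R\sim N^{-1}$. They give the powers $N^{\frac{d-2}{d+2}-s}$ and $N^{\frac{2d}{d+2}-2s}$, and \eqref{sum} follows.

If $d=3$ or $4$, we use \eqref{IJ} only for $R\le N^{1/2}$. For $d=3$ this gives the powers $N^{1/2-s}$ and $N^{3/2-2s}$. For $d=4$ it gives $N^{1/3-s}$ and $N^{4/3-2s}$, with a factor $\log(2N)$. For $R>N^{1/2}$, \eqref{rb} and \eqref{G} yield
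\[
J_{N,R}\lesssim N\|G\|_{\infty,d/2;R}\|Z_N\|_{2,\frac{2d}{d-2};R}^2\lesssim\e^2AN^{1+\frac2d-2s}R^{\frac2d-1}.
\]
The sum over these $R$ is $O(\e^2AN^{\frac12+\frac3d-2s})$, and $\frac12+\frac3d\le2s_d$.

It remains to bound $I_{N,R}$ for $R>N^{1/2}$. When $d=4$,
\[
I_{N,R}\le\|G\|_{\infty,2;R}\|Y\|_{2,2;R}\|Z_N\|_{2,\infty;R}\lesssim\e AN^{\frac12-s}R^{-\frac12}.
\]
When $d=3$, interpolate the two bounds for $G$ in \eqref{G} with weights $\frac58$ and $\frac38$. This gives $\|G\|_{4,2;R}\lesssim A^{1/2}R^{1/4}$. By \eqref{rc},
\[
I_{N,R}\le\|G\|_{4,2;R}\|Y\|_{2,2;R}\|Z_N\|_{4,\infty;R}\lesssim\e AN^{\frac34-s}R^{-\frac14}.
\]
This proves \eqref{sum}. Since $s>s_d$, \eqref{E} gives $\mathcal E\lesssim\e A$, and Theorem \ref{energy} follows. \qed

\appendix
\section{Proof of Lemma \ref{boost}}

By Proposition \ref{lwp}(c), there are $R>0$ and a small global solution $\tilde u$ that agrees with $u$ for $t\ge0$, $|x|\ge t+R$. Let $w=1_{t\ge0}(u-\tilde u)$, and define
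\[
u^\nu=(\tilde u+w)\circ L_\nu^{-1}.
\]
Thus $u$ is extended by $\tilde u$ where the tilted time slices enter $\{t<0\}$. The function $\tilde u+w$ solves \eqref{kg} outside the compact set $\{0\}\times\{|x|\le R\}$. Choose $T$ so that the image of this set under $L_\nu$ lies in $\{t<T\}$.

Consider first $\tilde u$. We have $\tilde u=u_-+\mathcal Rf(\tilde u)$, where $u_-$ is a free wave of finite energy and $\mathcal R:L^{q'}_{t,x}\to L^q_{t,x}$ is the retarded solution operator. This operator commutes with boosts on test functions, and hence on $L^{q'}_{t,x}$. A change of variables on the mass hyperboloid shows that $u_-\circ L_\nu^{-1}$ has finite energy, and that its free energy and momentum are obtained from those of $u_-$ by applying $L_\nu$. By Proposition \ref{lwp}(a), $\tilde u\circ L_\nu^{-1}$ is a solution in $\HH$ that scatters backward to this free wave. A scattering solution has the same energy and momentum as its asymptotic free wave. This proves the transformation law for $\tilde u$.

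Next, $w$ is supported in $\{t\ge0,\ |x|\le t+R\}$. On each slab $[T,T']\times\R^d$, the function $w\circ L_\nu^{-1}$ therefore has compact support and lies in $H^1_{t,x}\cap L^q_{t,x}$. It solves the linear equation with a source in $L^{q'}_{t,x}$. So $u^\nu$ is a solution in $\HH^{1/2}$ whose data lie in $\HH$ at almost every time. By Proposition \ref{lwp}(a), it is a solution in $\HH$ on $[T,\infty)$.

By \eqref{cons}, the difference of the energy-momentum tensors of $u$ and $\tilde u$ is divergence free on $\{t>0\}$. It is supported in the same cone as $w$. Hence its fluxes through a horizontal slice and through a tilted slice $L_\nu^{-1}\{t=T'\}$, $T'>T$, agree. Since the tensor is Lorentz covariant,
\[
(E,P)(u^\nu)-(E,P)(\tilde u\circ L_\nu^{-1})=L_\nu\big((E,P)(u)-(E,P)(\tilde u)\big).
\]
This gives the transformation law for $u$. Finally, each of $u$ and $u^\nu$ scatters forward exactly when $w\in L^q(\R^{1+d})$. \qed

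\end{document}
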